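\documentclass[a4paper, 11pt, fleqn, leqno]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{subcaption,enumerate,tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\lp}{\operatorname{lp}}
\newcommand{\rp}{\operatorname{rp}}

\title{Coloring Circular-arc Graphs: The Conjectures of Hadwiger and Reed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that every circular-arc graph with chromatic number~$t$ has a~$K_t$ minor. This settles Hadwiger's conjecture for circular-arc graphs, a case raised by Narayanaswamy, Belkale, Chandran, and Sivadasan in 2007. The proof gives a polynomial-time algorithm that finds either a $k$-coloring or a~$K_{k+1}$ minor. We also prove Reed's conjecture, $\chi\le\lceil(\Delta+1+\omega)/2\rceil$, for all circular-arc graphs. Both conjectures were known for proper circular-arc graphs. On the way we strengthen Karapetyan's bound~$\chi\le 3\omega/2$ from 1980: if some point of the circle lies in only~$m$ arcs, then~$\chi\le\omega+\lceil m/2\rceil$.
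\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and have neither loops nor parallel edges. We write~$V(G)$ for the vertex set of~$G$, and~$G[U]$ and~$G-U$ for the subgraphs induced by~$U$ and by~$V(G)\setminus U$. The set~$N[v]$ consists of~$v$ and its neighbors. The chromatic number, clique number, and maximum degree are~$\chi(G)$, $\omega(G)$, and~$\Delta(G)$, and we omit~$G$ when no confusion can arise. A \emph{separator} is a possibly empty set~$S$ such that~$G-S$ has at least two components. A graph has a \emph{$K_t$ minor} if it has~$t$ disjoint connected subgraphs with an edge between any two of them.

\begin{figure}[ht]
  \centering\small
  \begin{subfigure}[b]{.3\linewidth}
    \centering
    \begin{tikzpicture}[scale=1.3]
      \foreach \i in {0,...,7} {
        \draw ({45*\i}:1) -- ({45*\i+45}:1);
        \draw ({45*\i}:1) -- ({45*\i+90}:1);
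      }
      \foreach \i in {0,...,7}
        \node[circle, draw, fill=white, inner sep=1.5pt] at ({45*\i}:1) {};
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \begin{subfigure}[b]{.3\linewidth}
    \centering
    \begin{tikzpicture}
      \draw[dashed] (0,0) circle (.85);
      \foreach \i in {0,...,7} {
        \pgfmathsetmacro{\rad}{1+.12*mod(\i,4)}
        \draw[thick] ({45*\i}:\rad) arc ({45*\i}:{45*\i+112.5}:\rad);
      }
    \end{tikzpicture}
    \caption{}
  \end{subfigure}
  \caption{(a) A graph with~$\omega=3$ and~$\chi=\Delta=4$; (b) a model in which every point has load two or three.}
  \label{fig:example}
\end{figure}

A \emph{circular-arc graph} is the intersection graph of a family of arcs on a circle, and such a family is a \emph{model} of the graph (Figure~\ref{fig:example}). The graph is \emph{proper} if it has a model in which no arc contains another. The \emph{load} of a point is the number of arcs containing it. If some point has load zero, then we have an \emph{interval graph}. Circular-arc graphs are much harder to understand than interval graphs. For example, even their minimal forbidden induced subgraphs that are chordal were determined only in 2024, by Cao and Krawczyk~\cite{cao-iii}.

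The same contrast appears in coloring. Interval graphs and chordal graphs satisfy~$\chi=\omega$, whereas coloring circular-arc graphs is NP-hard~\cite{garey}. Tucker~\cite{tucker} observed that~$\chi$ is at most the maximum load plus the minimum load, and he conjectured the following bound, which Karapetyan proved.

\begin{theorem}[\cite{karapetyan}]\label{thm:karapetyan}
  Every circular-arc graph satisfies~$\chi\le\lfloor 3\omega/2\rfloor$.
\end{theorem}

\paragraph{The two conjectures.}
Hadwiger~\cite{hadwiger} conjectured in 1943 that every graph~$G$ has a~$K_{\chi(G)}$ minor. This is true when~$\chi(G)\le 6$~\cite{rst}, and Norin and Steiner~\cite{norin-steiner} proved it up to a constant factor. Counterexamples to the full conjecture have recently been announced~\cite{openai}, which leaves the question of where it does hold. It holds for line graphs~\cite{reed-seymour}, for proper circular-arc graphs~\cite{belkale}, and for quasi-line graphs~\cite{chudnovsky-fradkin}, which include both. Narayanaswamy et al.~\cite{narayanaswamy} proposed circular-arc graphs as a place to look for counterexamples, because their complete minors have order less than~$2\chi$. Belkale and Chandran~\cite{belkale} also state this case as open. The stronger conjecture of Haj\'os, with subdivisions in place of minors, does fail here: the counterexamples of Catlin~\cite{catlin} are circular-arc graphs.

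Reed~\cite{reed} conjectured in 1998 that every graph satisfies~$\chi\le\lceil(\Delta+1+\omega)/2\rceil$. King and Reed proved this for quasi-line graphs~\cite{king-reed-08} and then for claw-free graphs~\cite{king-reed-15}. These results again cover proper circular-arc graphs but not all circular-arc graphs, since an arc may contain many pairwise disjoint arcs.

\paragraph{Our results.}
We prove both conjectures for all circular-arc graphs.

\begin{theorem}\label{thm:hadwiger}
  Every circular-arc graph~$G$ has a~$K_{\chi(G)}$ minor. Moreover, given~$G$ and an integer~$k\ge 0$, one can find in polynomial time either a $k$-coloring or a~$K_{k+1}$ minor of~$G$.
\end{theorem}

\begin{theorem}\label{thm:reed}
  Every circular-arc graph satisfies~$\chi\le\lceil(\Delta+1+\omega)/2\rceil$.
\end{theorem}

The proof of Theorem~\ref{thm:hadwiger} is built around the following structure.

\begin{definition}[Heavy triple]
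  The \emph{weight} of a triple of cliques is the number of vertices in at least one of them plus the number of vertices in at least two of them. The triple is \emph{$h$-heavy} if its weight is at least~$2h$ and the union of any two of its cliques has at least~$h$ vertices.
\end{definition}

If each of two disjoint paths meets two cliques of a triple, then they meet a common clique, and so there is an edge between them. Hence~$h$ disjoint paths of this kind form a~$K_h$ minor, and being $h$-heavy is a necessary condition for them to exist. In Section~\ref{sec:separators} we show that a separator with at most~$k$ vertices reduces the problem to smaller graphs. In Section~\ref{sec:triples} we show that a circular-arc graph with no $k$-coloring has a $(k+1)$-heavy triple, and that the~$k+1$ paths exist when there is no such separator.

Theorem~\ref{thm:reed} rests on a new coloring bound, proved in Section~\ref{sec:flipping}.

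\begin{theorem}\label{thm:load}
  If some point has load~$m$ in a model of a circular-arc graph, then~$\chi\le\omega+\lceil m/2\rceil$.
\end{theorem}

A point just outside an end of an arc has load at most~$\omega-1$, so Theorem~\ref{thm:load} implies Theorem~\ref{thm:karapetyan}. Theorems~\ref{thm:reed} and~\ref{thm:load} are tight for every clique number~$r$. Take the~$3r-1$ arcs~$[i,i+r-\frac12]$, with~$i$ an integer, on a circle of length~$3r-1$; Figure~\ref{fig:example} shows~$r=3$. Here~$\omega=r$, $\Delta=2r-2$, and the minimum load is~$r-1$. No three arcs are pairwise disjoint, so~$\chi\ge\lceil(3r-1)/2\rceil$, which equals both bounds.

Both conjectures follow for a class that contains all chordal graphs as well as all circular-arc graphs. A \emph{cactus} is a connected graph in which no two cycles share an edge.

\begin{corollary}\label{cor:cactus}
  The conjectures of Hadwiger and Reed hold for every intersection graph of connected subgraphs of a cactus.
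\end{corollary}

Several of our tools have precedents. Contracting one side of a separator to control the colorings of the other goes back to Dirac~\cite{dirac} and Mader~\cite{mader-68}. Kriesell and Mohr~\cite{kriesell-mohr} studied when Kempe chains can be turned into rooted minors, and showed that this is not always possible; Lemma~\ref{lem:kempe} is a positive result of this type. Greedy sweeps around the circle were used by Tucker~\cite{tucker} and Karapetyan~\cite{karapetyan}. Applying Mader's theorem on disjoint paths to three cliques, in order to get a complete minor, is an idea of Robertson, Seymour, and Thomas~\cite{rst}. Removing a set that meets all maximum cliques is a standard approach to Reed's conjecture~\cite{king}. In Section~\ref{sec:flipping} we replace the arcs through one point by their complements. This is the flipping of McConnell~\cite{mcconnell}, on which the work of Cao and Krawczyk~\cite{cao-ii, cao-iii} is based. We do not use or extend their lists of forbidden subgraphs.

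\section{Small separators}\label{sec:separators}

A model of a circular-arc graph can be computed in linear time~\cite{mcconnell}. We write~$[p,q]$ for the closed arc running clockwise from~$p$ to~$q$, and~$A(v)=[\lp(v),\rp(v)]$ for the arc of a vertex~$v$. We always assume that all endpoints are distinct and that no arc is the whole circle. For a point~$p$, let~$Q(p)$ be the clique of the vertices whose arcs contain~$p$. We use the following standard facts without further mention.
\begin{itemize}
\item Two arcs intersect if and only if one contains the left endpoint of the other.
\item Finitely many pairwise intersecting intervals of a line have a common point.
\item Interval graphs and graphs covered by two cliques satisfy~$\chi=\omega$. In both classes, an optimal coloring and a maximum clique can be found in polynomial time.
\item Contracting an edge of a circular-arc graph gives a circular-arc graph, since we can replace the two arcs by their union.
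\end{itemize}
In a colored graph, a \emph{Kempe chain} is a component of the subgraph induced by two color classes. \emph{Switching} it, i.e., exchanging the two colors on it, keeps the coloring proper.

We begin with a statement on intervals. A \emph{rooted family} is a finite family of colored closed subintervals of~$[0,1]$ such that intervals of the same color are disjoint and every color is of one of two kinds. A \emph{left} color has an interval containing~$0$ and none containing~$1$. A \emph{right} color has an interval containing~$1$ and none containing~$0$. In either case, this interval is the \emph{root} of the color. A left color and a right color are \emph{linked} if their intervals together cover~$[0,1]$.

\begin{lemma}\label{lem:kempe}
  In a rooted family, one can find in polynomial time disjoint subfamilies~$\mathcal{B}_c$, one for each color~$c$, such that
  \begin{enumerate}[i)]
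  \item $\mathcal{B}_c$ contains the root of~$c$ and its union is connected; and
  \item if~$a$ and~$b$ are linked, then the unions of~$\mathcal{B}_a$ and~$\mathcal{B}_b$ intersect.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction on the number of intervals. If all intervals are roots, then the roots of linked colors intersect, and we are done. Otherwise, let~$\mathcal{L}$ be the set of non-root intervals of left colors. By symmetry, we may assume that the right colors have at most~$|\mathcal{L}|$ non-root intervals; in particular, $\mathcal{L}\ne\emptyset$.

  A \emph{gap} of a right color~$b$ is the open interval between two consecutive intervals of color~$b$. Gaps of different colors are regarded as distinct. A right color has as many gaps as non-root intervals, so there are at most~$|\mathcal{L}|$ gaps. Form a bipartite graph by joining each interval of~$\mathcal{L}$ to the gaps it contains, and take a maximum matching. There is a nonempty set~$\mathcal{U}\subseteq\mathcal{L}$ such that
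  \begin{equation}\label{eq:crown}
    \text{every gap contained in a member of~$\mathcal{U}$ is matched to a member of~$\mathcal{U}$.}
  \end{equation}
  Indeed, if all gaps are matched, take~$\mathcal{U}=\mathcal{L}$. Otherwise, some member of~$\mathcal{L}$ is unmatched, and we take the members of~$\mathcal{L}$ reachable from it by alternating paths.

  Delete the unmatched members of~$\mathcal{U}$, and give each matched member of~$\mathcal{U}$ the color of its gap. Then replace the intervals of each right color by the components of their union. No member of~$\mathcal{U}$ contains~$0$ or~$1$, so the result is a rooted family. It has fewer intervals, because every recolored interval is merged with the two intervals bounding its gap.

  We claim that a left color~$a$ and a right color~$b$ that were linked are still linked. Color~$b$ has lost no point. Let~$z$ be a point that was not covered by color~$b$ and that color~$a$ has lost. Then~$z$ lies in some~$I\in\mathcal{U}$ whose old color is~$a$. Let~$g$ be the component containing~$z$ of the part of~$[0,1]$ that was not covered by color~$b$. The set~$g$ is connected and was covered by the disjoint closed intervals of color~$a$, so~$g\subseteq I$. Hence~$g$ contains neither~$0$ nor~$1$, and it is a gap of~$b$. By~\eqref{eq:crown}, color~$b$ now covers~$g$. This proves the claim.

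  Apply the induction hypothesis to the new family, and replace each merged interval by the intervals it came from. This gives the required subfamilies.
\end{proof}

\begin{lemma}\label{lem:separator}
  Let~$G$ be a circular-arc graph, and let~$p$ and~$q$ be distinct points such that~$S=Q(p)\cup Q(q)$ has at most~$k$ vertices. Let~$V_1$ and~$V_2$ be the sets of vertices outside~$S$ whose arcs lie in~$[p,q]$ and in~$[q,p]$, respectively. From a $k$-coloring of~$G-V_2$, one can construct in polynomial time a graph~$G'$ such that
  \begin{enumerate}[i)]
  \item $G'$ is obtained from~$G$ by contracting edges and deleting vertices, and it has at most~$|S|+|V_2|$ vertices; and
  \item any $k$-coloring of~$G'$ can be turned into a $k$-coloring of~$G$ in polynomial time.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let~$\varphi$ be the coloring of~$G-V_2$. As long as switching some Kempe chain increases the number of colors used on~$S$, we switch it. This happens at most~$k$ times.

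  Let~$X=Q(p)\setminus Q(q)$ and~$Y=Q(q)\setminus Q(p)$. In any proper coloring, a color that is repeated on~$S$ appears there exactly twice, once in~$X$ and once in~$Y$. Let~$(x_i,y_i)\in X\times Y$, $i=1,\ldots,\ell$, be the pairs with~$\varphi(x_i)=\varphi(y_i)$. The number of colors not used on~$S$ is~$k-(|S|-\ell)\ge\ell$, so we can choose distinct such colors~$e_1,\ldots,e_\ell$. The Kempe chain with colors~$\varphi(x_i)$ and~$e_i$ that contains~$x_i$ also contains~$y_i$; otherwise, switching it would add a color to~$S$. Let~$P_i$ be a path from~$x_i$ to~$y_i$ in this chain. These paths are disjoint, and their inner vertices are in~$V_1$.

  Let~$X_0$ and~$Y_0$ be the sets of the remaining vertices of~$X$ and~$Y$. Each of their colors appears only once on~$S$. Identify~$[p,q]$ with~$[0,1]$, and consider the intervals~$A(v)\cap[p,q]$ for the vertices~$v$ of~$G-V_2$ whose color appears on~$X_0\cup Y_0$. They form a rooted family, in which~$X_0$ gives the roots of the left colors and~$Y_0$ those of the right colors. Lemma~\ref{lem:kempe} gives disjoint connected sets~$B_v$, $v\in X_0\cup Y_0$, with~$v\in B_v\subseteq V_1\cup\{v\}$. They use no color of any~$P_i$, and hence they avoid these paths. Moreover,
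  \begin{equation}\label{eq:chain}
    \text{if~$x\in X_0$ and~$y\in Y_0$ lie in one Kempe chain, then an edge joins~$B_x$ and~$B_y$.}
  \end{equation}
  This is clear if~$x$ and~$y$ are adjacent. Otherwise, the chain contains a path from~$x$ to~$y$ through~$V_1$. The arcs of this path cover~$[p,q]$, so the two colors are linked.

  We obtain~$G'$ from~$G$ by contracting each~$P_i$ and each~$B_v$ to a single vertex and deleting the rest of~$V_1$. Then (i) holds.

  Since~$x_i$ and~$y_i$ are not adjacent, a $k$-coloring of~$G'$ gives a proper $k$-coloring~$\psi$ of~$G-V_1$ with~$\psi(x_i)=\psi(y_i)$ for all~$i$. Any other color that~$\psi$ repeats on~$S$ appears on a pair~$(x,y)\in X_0\times Y_0$. By~\eqref{eq:chain}, such~$x$ and~$y$ do not lie in one Kempe chain of~$\varphi$. We switch the chain of~$\varphi$ with colors~$\varphi(x)$ and~$\varphi(y)$ that contains~$x$. This gives~$x$ the color of~$y$ and changes no other color on~$S$. Different pairs involve disjoint pairs of colors, so the switches do not interfere with one another. After all of them, $\varphi$ and~$\psi$ induce the same partition of~$S$, and we can rename colors so that they agree on~$S$. There is no edge between~$V_1$ and~$V_2$, so together they form a $k$-coloring of~$G$.
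\end{proof}

\section{Heavy triples}\label{sec:triples}

We first show that a greedy coloring can fail only because of a large clique or a heavy triple. The \emph{$d$-core} of a graph is what remains after repeatedly deleting vertices of degree less than~$d$. A $d$-coloring of the $d$-core extends greedily to the whole graph.

\begin{lemma}\label{lem:sweep}
  Given a circular-arc graph~$G$ and an integer~$k\ge0$, one can find in polynomial time a $k$-coloring, a clique of~$k+1$ vertices, or a $(k+1)$-heavy triple of the form~$(Q(y),Q(y'),Z)$.
\end{lemma}
\begin{proof}
  Identify the circle with~$[0,1)$, increasing clockwise, so that~$0$ is not an endpoint. For a nonempty induced subgraph~$H$, let~$v_H$ be its vertex with the largest left endpoint. A vertex of~$H$ is \emph{early in~$H$} if its arc does not contain~$\lp(v_H)$. The other vertices of~$H$ form a clique. An arc of~$H$ that contains~$0$ also contains~$\lp(v_H)$. Hence a vertex is early in~$H$ if and only if its arc lies in the interval~$(0,\lp(v_H))$. In particular, a vertex that is early in an induced subgraph of~$H$ is early in~$H$.

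  We define a set~$I(H)$ as follows. Start with~$\{v_H\}$, scan the early vertices by increasing left endpoint, and add a vertex whenever its left endpoint lies in no arc chosen before. An added arc contains the left endpoint of no arc chosen before, so~$I(H)$ is independent. By construction,
  \begin{equation}\label{eq:sweep}
    \text{$I(H)$ meets~$Q(\lp(u))$ for every vertex~$u$ that is early in~$H$.}
  \end{equation}

  Let~$H_0$ be the $k$-core of~$G$. As long as~$i<k$ and~$H_i$ has two nonadjacent early vertices, let~$I_i=I(H_i)$, and let~$H_{i+1}$ be the $(k-i-1)$-core of~$H_i-I_i$. Let~$H_j$ be the last graph of this sequence. Either~$j=k$, or~$H_j$ is covered by two cliques. In both cases we can find either a $(k-j)$-coloring of~$H_j$ or a clique~$Z$ of~$H_j$ with~$|Z|=k-j+1$. A $(k-i-1)$-coloring of~$H_{i+1}$ extends to a $(k-i)$-coloring of~$H_i$, so the first outcome gives a $k$-coloring of~$G$. If~$j=0$, the second outcome gives a clique of~$k+1$ vertices. We may thus assume that~$Z$ exists and~$j\ge1$.

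  Let~$H=H_{j-1}$, and let~$b$ be the early vertex of~$H$ with the largest left endpoint. Among the early vertices of~$H$ whose arcs end before~$\lp(b)$, let~$a$ be the one with the largest left endpoint. It exists because~$H$ has two nonadjacent early vertices. Let~$X=Q(\lp(a))$ and~$Y=Q(\lp(b))$, both taken in~$G$. We claim that
  \[
    N[a]\cap V(H)\subseteq X\cup Y.
  \]
  Let~$u$ be a neighbor of~$a$ in~$H$ that is not in~$X$. Then~$\lp(a)<\lp(u)<\rp(a)<\lp(b)$. If~$u$ is early in~$H$, then its arc reaches~$\lp(b)$ by the choice of~$a$. Otherwise, its arc contains~$[\lp(u),\lp(v_H)]$, and hence~$\lp(b)$. Thus~$u\in Y$, and the claim follows.

  The vertex~$a$ has at least~$k-j+1$ neighbors in~$H$, and~$b\in Y\setminus N[a]$. Therefore,
  \[
    |(X\cup Y)\cap V(H)|\ge k-j+3.
  \]
  Both~$a$ and~$b$ are early in each of~$H_0,\ldots,H_{j-1}$. By~\eqref{eq:sweep}, each of the disjoint sets~$I_0,\ldots,I_{j-1}$ meets both~$X$ and~$Y$. All of them avoid~$Z$, and all but the last avoid~$V(H)$. Hence~$|X\cup Z|$ and~$|Y\cup Z|$ are at least~$|Z|+j=k+1$, and~$|X\cup Y|\ge(k-j+3)+(j-1)=k+2$.

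  It remains to bound the weight of~$(X,Y,Z)$. The vertices of~$H$ contribute at least~$|(X\cup Y)\cap V(H)|+|Z|$, and each of~$I_0,\ldots,I_{j-2}$ contributes two. The weight is thus at least
  \[
    (k-j+3)+(k-j+1)+2(j-1)=2(k+1).\qedhere
  \]
\end{proof}

\begin{remark}
  Taking~$k=\chi-1$ gives~$2\chi\le3\omega$, which is a short proof of Theorem~\ref{thm:karapetyan}.
\end{remark}

To turn a heavy triple into a minor we use a theorem of Mader, in the form given in~\cite[Theorem~73.2]{schrijver}. Given disjoint vertex sets~$X_1,X_2,X_3$, a path is \emph{good} if its ends lie in two different ones.

\begin{theorem}[\cite{mader-78}]\label{thm:mader}
  The maximum number of disjoint good paths in a graph~$G$ equals the minimum of
  \[
    |U_0|+\sum_{j\ge1}\left\lfloor|B_j|/2\right\rfloor
  \]
  over all partitions~$U_0,U_1,U_2,\ldots$ of~$V(G)$, with~$U_0$ possibly empty, such that every good path avoiding~$U_0$ has an edge with both ends in the same~$U_j$. Here~$B_j$ is the set of vertices of~$U_j$ that belong to~$X_1\cup X_2\cup X_3$ or have a neighbor outside~$U_0\cup U_j$.
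\end{theorem}

A maximum family of disjoint good paths can be found in polynomial time~\cite{lovasz}; see~\cite[Chapter~73]{schrijver}. In a general graph, many terms of the sum may be rounded down. The point of the next proof is that in a circular-arc graph we may assume that at most one term is nonzero.

\begin{lemma}\label{lem:linking}
  Let~$G$ be a circular-arc graph with no separator of fewer than~$h$ vertices, and let~$(X_1,X_2,X_3)$ be an $h$-heavy triple. Then~$G$ has~$h$ disjoint paths, each meeting at least two of~$X_1,X_2,X_3$, and they can be found in polynomial time. In particular, $G$ has a~$K_h$ minor.
\end{lemma}
\begin{proof}
  We use induction on~$h$, and the case~$h=0$ is trivial. If a vertex~$v$ lies in two of the cliques, we take it as a one-vertex path. What remains of the triple is $(h-1)$-heavy in~$G-v$, and~$G-v$ has no separator of fewer than~$h-1$ vertices. Thus we may assume that the three cliques are disjoint. Then
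  \begin{equation}\label{eq:sizes}
    |X_1|+|X_2|+|X_3|\ge2h,\qquad\text{and}\qquad|X_i|+|X_{i'}|\ge h\quad\text{for }i\ne i'.
  \end{equation}

  Suppose for contradiction that there are fewer than~$h$ disjoint good paths. Take a partition as in Theorem~\ref{thm:mader} of value at most~$h-1$, with~$|U_0|$ maximum and, subject to this, with as many classes as possible. We call~$U_1,U_2,\ldots$ the \emph{parts}. Each part is connected, because splitting it into its components does not increase the value. An edge between two different parts is a \emph{cross edge}.

  For~$i=1,2,3$, let~$R_i$ be the set of vertices reachable from~$X_i\setminus U_0$ along cross edges. By the condition on the partition, $R_1$, $R_2$, and~$R_3$ are disjoint. They are contained in~$\bigcup_jB_j$, and each is connected or empty because~$X_i$ is a clique. By definition,
  \begin{equation}\label{eq:same-part}
    \text{if exactly one end of an edge of~$G-U_0$ is in~$R_i$, then both ends are in the same part.}
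  \end{equation}

  We first show that
  \begin{equation}\label{eq:all-three}
    \text{every part~$U_j$ with~$|B_j|\ge2$ meets all of~$R_1$, $R_2$, and~$R_3$.}
  \end{equation}
  Suppose that~$U_j$ misses~$R_3$. Choose~$W\subseteq B_j$ with~$|W|=\lfloor|B_j|/2\rfloor\ge1$ that contains the smaller of~$B_j\cap R_1$ and~$B_j\setminus R_1$. Move~$W$ into~$U_0$, and split~$U_j\setminus W$ into singletons. The value does not increase. By the maximality of~$U_0$, the new partition violates the condition of Theorem~\ref{thm:mader}. So some good path~$P$ avoids~$U_0\cup W$ and uses only cross edges and edges inside~$U_j$, and it must use at least one of the latter. If~$P$ runs from~$X_i$ to~$X_{i'}$, then its first vertex in~$U_j$ belongs to~$R_i$, and its last vertex in~$U_j$ belongs to~$R_{i'}$. Hence~$\{i,i'\}=\{1,2\}$, and~$P$ meets both~$B_j\cap R_1$ and~$B_j\setminus R_1$. But then~$P$ meets~$W$, a contradiction.

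  Next we use the model to show that
  \begin{equation}\label{eq:one-part}
    \text{at most one part meets all of~$R_1$, $R_2$, and~$R_3$.}
  \end{equation}
  Suppose that two different parts~$U$ and~$U'$ do. Say that a part \emph{joins} two of the sets~$R_1,R_2,R_3$ if it contains a path between them that avoids the third. A shortest path in~$G[U]$ from~$R_i$ to the union of the other two sets shows that~$U$ joins~$R_i$ to one of them. Hence~$U$ joins at least two of the three pairs, and so does~$U'$. We may assume that both join~$R_1$ and~$R_2$, by paths~$P$ and~$P'$, respectively.

  The connected set~$R_3$ meets two parts, so it contains both ends of a cross edge. Let~$p$ be a common point of their arcs. Every other vertex of~$Q(p)\setminus U_0$ is joined to one of these two ends by a cross edge, and hence it is in~$R_3$. Thus the arcs of~$R_1$, $R_2$, $P$, and~$P'$ all avoid~$p$, and we view them as intervals on the circle cut at~$p$. For~$i=1,2$, the union of the arcs of~$R_i$ is a closed interval~$J_i$.
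  \begin{itemize}
  \item Suppose that~$J_1\cap J_2\ne\emptyset$. For each point~$z\in J_1\cap J_2$, the clique~$Q(z)\setminus U_0$ meets both~$R_1$ and~$R_2$, so it lies in a single part by~\eqref{eq:same-part}. This part does not depend on~$z$, because the arcs are closed and~$J_1\cap J_2$ is connected. The union of the arcs of~$P$ is an interval that meets both~$J_1$ and~$J_2$, so it meets~$J_1\cap J_2$. The same holds for~$P'$. Hence~$U=U'$.
  \item Suppose that~$J_1\cap J_2=\emptyset$, say with~$J_1$ to the left of~$J_2$. Let~$v\in R_1$ be such that~$\rp(v)$ is the right end of~$J_1$. The arcs of~$P$ cover the stretch between~$J_1$ and~$J_2$, so one of them contains~$\rp(v)$ and extends beyond it. Its vertex is adjacent to~$v$ and is not in~$R_1$. Thus~$v\in U$ by~\eqref{eq:same-part}, and~$v\in U'$ for the same reason.
  \end{itemize}
  Both cases are impossible, which proves~\eqref{eq:one-part}.

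  By~\eqref{eq:all-three} and~\eqref{eq:one-part}, at most one of the sets~$B_j$ has two or more vertices. Call it~$B$, and let~$B=\emptyset$ if there is none. Let~$C_i=B\cap R_i$ and~$D_i=U_0\cup C_i$. Since~$|U_0|+\lfloor|B|/2\rfloor\le h-1$, we have
  \begin{equation}\label{eq:budget}
    2|U_0|+|C_1|+|C_2|+|C_3|\le2h-1.
  \end{equation}
  Consider a good path that starts in~$X_i$ and avoids~$U_0$. Let~$uv$ be its first edge inside a part, say~$U_j$, with~$u$ before~$v$. Then~$u\in R_i\cap B_j$, and the last vertex of the path in~$U_j$ is another vertex of~$B_j$. So~$B_j=B$ and~$u\in C_i$. Thus~$D_i$ meets every path from~$X_i$ to the other two cliques. If~$X_i\not\subseteq D_i$, then~$D_i$ either contains the other two cliques or is a separator. Therefore, for~$i=1,2,3$,
  \[
    X_i\subseteq D_i\quad\text{or}\quad|D_i|\ge h.
  \]
  By~\eqref{eq:budget}, at most one of the sets~$D_i$ has~$h$ or more vertices, so we may assume that~$X_2\subseteq D_2$ and~$X_3\subseteq D_3$. Then~$|U_0|+|C_2|+|C_3|\ge h$ by~\eqref{eq:sizes}, and~\eqref{eq:budget} gives~$|D_1|<h$. Hence~$X_1\subseteq D_1$ as well. Now all three cliques lie in~$U_0\cup C_1\cup C_2\cup C_3$, and~\eqref{eq:sizes} contradicts~\eqref{eq:budget}.
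\end{proof}

\section{Proof of Theorem~\ref{thm:hadwiger}}

\begin{proof}[Proof of Theorem~\ref{thm:hadwiger}]
  It suffices to describe the algorithm, since the first assertion follows by taking~$k=\chi(G)-1$. Let~$n=|V(G)|$. If~$n\le k$, we give each vertex its own color. Otherwise, we look for two points~$p$ and~$q$ as in Lemma~\ref{lem:separator} for which both~$V_1$ and~$V_2$ are nonempty. Only~$O(n^2)$ pairs of points need to be tried.

  Suppose that there are no such points. Then~$G$ has no separator~$S$ with~$|S|\le k$. Indeed, the components of~$G-S$ would occupy at least two disjoint closed arcs, and we could take~$p$ and~$q$ just outside the two ends of one of them, so that~$Q(p)\cup Q(q)\subseteq S$. We apply Lemma~\ref{lem:sweep}. If it returns a $k$-coloring or a clique of~$k+1$ vertices, we are done. If it returns a $(k+1)$-heavy triple, then Lemma~\ref{lem:linking} gives a~$K_{k+1}$ minor.

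  Suppose now that~$p$ and~$q$ exist. We run the algorithm on~$G-V_2$. If it returns a $k$-coloring, we construct the graph~$G'$ of Lemma~\ref{lem:separator} and run the algorithm on~$G'$. Both graphs are circular-arc graphs with fewer than~$n$ vertices, and both are minors of~$G$. If either call returns a~$K_{k+1}$ minor, then we have one in~$G$. Otherwise, Lemma~\ref{lem:separator} gives a $k$-coloring of~$G$.

  The orders~$n_1,n_2<n$ of the two graphs satisfy~$n_1+n_2\le n+k$, that is,
  \[
    (n_1-k)+(n_2-k)\le n-k.
  \]
  By induction, at most~$2(n-k)-1$ calls are made on graphs with more than~$k$ vertices. Hence the algorithm runs in polynomial time.
\end{proof}

\section{Flipping and maximum cliques}\label{sec:flipping}

Fix a point~$q$ that is not an endpoint, and let~$Q=Q(q)$. Removing~$q$ turns the circle into a line, on which the arcs of the vertices outside~$Q$ are closed intervals. For~$v\in Q$, the \emph{flip} of~$v$ is the complement of~$A(v)$. It is an open interval of this line, and we denote it by~$J(v)=(\lambda(v),\mu(v))$. For~$v\in Q$ and~$u\notin Q$,
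\[
  \text{$u$ and~$v$ are nonadjacent if and only if~$A(u)\subseteq J(v)$.}
\]

\begin{lemma}\label{lem:hitting}
  If~$|Q|\ge2$, then there is a set~$T$ that contains two vertices of~$Q$, meets every maximum clique of~$G$, and induces a bipartite graph.
\end{lemma}
\begin{proof}
  Let~$\lambda=\max_{v\in Q}\lambda(v)$ and~$\mu=\min_{v\in Q}\mu(v)$. A vertex outside~$Q$ is \emph{central} if its interval lies in~$(\lambda,\mu)$. A central vertex has no neighbor in~$Q$. Choose~$c\in Q$ with~$\mu(c)=\mu$. If~$\lambda(c)\ne\lambda$, choose~$c'\in Q$ with~$\lambda(c')=\lambda$. Otherwise, let~$c'$ be any other vertex of~$Q$; then~$J(c)=(\lambda,\mu)\subseteq J(c')$.

  Let~$\mathcal{M}$ be the set of maximum cliques that contain neither~$c$ nor~$c'$. Each~$M\in\mathcal{M}$ contains a non-neighbor of~$c$ and a non-neighbor of~$c'$. With either choice of~$c'$, it follows that there are~$w,u\in M\setminus Q$, possibly equal, such that
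  \begin{equation}\label{eq:wu}
    w\notin N[c],\quad\rp(w)<\mu,\qquad u\notin N[c'],\quad\lp(u)>\lambda.
  \end{equation}
  Fix a common point~$y_M$ of the intervals of~$M\setminus Q$. By~\eqref{eq:wu}, $\lambda<y_M<\mu$.

  Suppose first that every~$M\in\mathcal{M}$ has a central vertex. Then~$M$ avoids~$Q$, and hence~$M=Q(y_M)$. Take a minimal set~$T_0$ of central vertices whose intervals cover all the points~$y_M$. Among three intervals with a common point, one is contained in the union of the other two. So the interval graph~$G[T_0]$ has no triangle, and it is bipartite. We can take~$T=T_0\cup\{c,c'\}$.

  Otherwise, among the cliques of~$\mathcal{M}$ with no central vertex, choose~$M_0$ with~$|M_0\cap Q|$ maximum. The other cliques of~$\mathcal{M}$ avoid~$Q$, so~$M_0$ maximizes this number over all of~$\mathcal{M}$. Let~$w,u\in M_0$ be as in~\eqref{eq:wu}. Since they are not central, $\lp(w)<\lambda$ and~$\rp(u)>\mu$. The set~$T=\{c,w\}\cup\{c',u\}$ is a union of two independent sets, and we show that it meets every~$M\in\mathcal{M}$. By symmetry, it suffices to show that
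  \[
    \text{if~$y_M\ge y_{M_0}$, then~$u\in M$.}
  \]

  Suppose that~$y_M\ge y_{M_0}$ and~$u\notin M$. The interval of~$u$ contains~$[y_{M_0},\mu]$, and hence~$y_M$. So~$u$ is adjacent to all of~$M\setminus Q$, and it has a non-neighbor~$v\in M\cap Q$. Note that~$v\notin M_0$ and~$\rp(u)<\mu(v)$. Let~$L$ be the set of vertices of~$M\setminus Q$ whose intervals do not contain~$y_{M_0}$. These intervals lie to the right of~$y_{M_0}$, and hence of~$\lambda$. We claim that
  \begin{equation}\label{eq:complete}
    \text{every~$x\in L$ is adjacent to every~$v_0\in M_0\cap Q$.}
  \end{equation}
  Since~$x$ is adjacent to~$v$ and~$\lp(x)>\lambda$, we have~$\mu(v)\le\rp(x)$. Since~$u$ is adjacent to~$v_0$ and~$\lp(u)>\lambda$, we have~$\mu(v_0)\le\rp(u)$. Thus~$\mu(v_0)\le\rp(u)<\mu(v)\le\rp(x)$, and~$A(x)\not\subseteq J(v_0)$. This proves~\eqref{eq:complete}.

  Now consider the two sets
  \begin{align*}
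    M'&=(M\cap M_0)\cup\bigl((M\cup M_0)\cap(Q\cup L)\bigr),\\
    M''&=(M\cap M_0)\cup\bigl((M\cup M_0)\setminus(Q\cup L)\bigr).
  \end{align*}
  A vertex of~$M\cap M_0$ is adjacent to all other vertices of~$M\cup M_0$. The set~$M'$ is a clique by~\eqref{eq:complete}, and~$M''$ is a clique because all intervals of~$(M\cup M_0)\setminus(Q\cup L)$ contain~$y_{M_0}$. Since~$|M'|+|M''|=|M|+|M_0|=2\omega$, both are maximum cliques. So~$M'\in\mathcal{M}$. But~$M'$ contains~$v$ and all of~$M_0\cap Q$, which contradicts the choice of~$M_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:load}]
  Let~$q$ have load~$m$. Moving~$q$ slightly does not increase its load, so we may assume that it is not an endpoint. We use induction on~$m$. The graph~$G-Q$ is an interval graph, so~$\chi\le\omega+m$, which suffices when~$m\le1$. For~$m\ge2$, let~$T$ be given by Lemma~\ref{lem:hitting}. The graph~$G-T$ has clique number at most~$\omega-1$, and the load of~$q$ in it is at most~$m-2$. Hence
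  \[
    \chi(G)\le2+\chi(G-T)\le2+(\omega-1)+\lceil(m-2)/2\rceil=\omega+\lceil m/2\rceil.\qedhere
  \]
\end{proof}

\section{Proof of Theorem~\ref{thm:reed}}

Theorem~\ref{thm:load} settles the case in which some point has small load. When all loads are large, we remove a few vertices on each side of a point of minimum load and color the rest greedily. We need a theorem of Gallai; see also~\cite{stehlik}. A graph~$G$ is \emph{critical} if~$\chi(G-v)<\chi(G)$ for every vertex~$v$.

\begin{theorem}[\cite{gallai}]\label{thm:gallai}
  A critical graph~$G$ whose complement is connected has at least~$2\chi(G)-1$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:reed}]
  Let~$G$ be a counterexample with the minimum number~$n$ of vertices. Let
  \[
    k=\lceil(\Delta+1+\omega)/2\rceil\qquad\text{and}\qquad t=k-\omega.
  \]
  All proper induced subgraphs of~$G$ are $k$-colorable, so~$G$ is critical and~$\chi=k+1$. By the definition of~$k$,
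  \begin{equation}\label{eq:degree}
    |N[v]|\le k+t\quad\text{for every vertex~$v$.}
  \end{equation}
  Since~$\chi\le\Delta+1$, we have~$t\ge1$.

  The complement of~$G$ is connected. This follows from a result of Rabern~\cite{rabern}, and here is a direct argument. No vertex is adjacent to all the others, because deleting it would decrease both~$\Delta$ and~$\omega$ and leave a $(k-1)$-colorable graph. Suppose that~$V(G)$ splits into two nonempty sets with all edges between them. Then each set contains two nonadjacent vertices. An arc that meets two disjoint arcs covers one of the two stretches between them, so each of the two sets is covered by two cliques. Hence~$\chi=\omega$, a contradiction. By Theorem~\ref{thm:gallai},
  \begin{equation}\label{eq:order}
    n\ge2k+1.
  \end{equation}

  Let~$q$ be a point of minimum load~$m$ that is not an endpoint. We use the notation of Section~\ref{sec:flipping}, and let~$F=V(G)\setminus Q$. Theorem~\ref{thm:load} gives~$\lceil m/2\rceil\ge t+1$, that is,
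  \begin{equation}\label{eq:load}
    \omega\ge m\ge2t+1.
  \end{equation}
  The interval graph~$G[F]$ is not $t$-colorable, as otherwise~$\chi\le m+t\le k$. So some point lies in more than~$t$ intervals of~$F$; we call such a point \emph{dense}. Let~$W$ be the set of the~$t$ vertices of~$F$ with the smallest left endpoints, and~$U$ the set of the~$t$ vertices of~$F$ with the largest right endpoints. We will color~$U\cup W$ with~$t$ colors and the rest of~$G$ with~$\omega$ other colors, which is a contradiction.

  We first show that
  \begin{equation}\label{eq:dense}
    \text{there is no dense point~$z$ such that~$Q(z)$ meets both~$U$ and~$W$.}
  \end{equation}
  Suppose that~$z$ is such a point. Let~$V_1$ and~$V_2$ be the sets of vertices whose arcs meet~$[q,z]$ and~$[z,q]$, respectively. Then
  \[
    |V_1|+|V_2|=n+|Q\cup Q(z)|.
  \]
  Take~$w\in W\cap Q(z)$. The arc of a vertex in~$V_1\setminus N[w]$ meets~$[q,\lp(w)]$ but does not contain~$\lp(w)$. The arcs that meet~$[q,\lp(w)]$ all belong to~$Q\cup W$, which has~$m+t$ vertices, and at least~$m$ of them contain~$\lp(w)$. Hence~$|V_1\setminus N[w]|\le t$, and~$|V_1|\le k+2t$ by~\eqref{eq:degree}. By symmetry, $|V_2|\le k+2t$.
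  \begin{itemize}
  \item If~$Q$ and~$Q(z)$ are disjoint, then~$n+2m\le|V_1|+|V_2|\le2k+4t$.
  \item Otherwise, some arc contains~$[q,z]$ or~$[z,q]$, so one of~$V_1$ and~$V_2$ has at most~$k+t$ vertices by~\eqref{eq:degree}. Since~$z$ is dense, $n+m+t<|V_1|+|V_2|\le2k+3t$.
  \end{itemize}
  Each case contradicts~\eqref{eq:order} and~\eqref{eq:load}. This proves~\eqref{eq:dense}.

  Let~$z$ be a dense point. Some interval of~$F\setminus W$ contains~$z$, so all intervals of~$W$ start before~$z$. Likewise, all intervals of~$U$ end after~$z$. A vertex of~$U\cap W$ would thus be in~$Q(z)$, so~$U$ and~$W$ are disjoint by~\eqref{eq:dense}. A clique of~$t+1$ vertices in~$U\cup W$ would meet both sets and would have a dense common point, which~\eqref{eq:dense} also excludes. Therefore,
  \[
    |U\cup W|=2t,\quad\text{and~$G[U\cup W]$ is $t$-colorable.}
  \]

  Next we show that, for~$1\le a\le t+1$,
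  \begin{equation}\label{eq:one-side}
    \text{at most~$t+1-a$ vertices of~$Q$ have~$a$ or more non-neighbors in~$W$.}
  \end{equation}
  This is trivial for~$a=t+1$. For~$a\le t$, list~$W$ as~$w_1,\ldots,w_t$ by increasing left endpoint, and let~$p=\lp(w_{t+1-a})$. Suppose that~$v\in Q$ has at least~$a$ non-neighbors in~$W$. One of them starts no later than~$p$. By~\eqref{eq:degree}--\eqref{eq:load}, the vertex~$v$ has at least~$n-(k+t)\ge\omega+1>t$ non-neighbors in all. So it also has one in~$F\setminus W$, which starts after~$p$. The flip~$J(v)$ contains the intervals of both, and hence it contains~$p$; that is, $v\notin Q(p)$. On the other hand, $Q(p)$ has at least~$m=|Q|$ vertices, and at most~$t+1-a$ of them are in~$F$. Thus~$|Q\setminus Q(p)|\le t+1-a$, which proves~\eqref{eq:one-side}. By symmetry, the same statement holds for~$U$.

  For~$v\in Q$, let~$\delta(v)$ be the number of its non-neighbors in~$U\cup W$. Given~$s$ with~$1\le s\le2t$, write~$s+1=a+b$ with~$1\le a,b\le t+1$. A vertex~$v$ with~$\delta(v)\ge s$ has at least~$a$ non-neighbors in~$W$ or at least~$b$ non-neighbors in~$U$. By~\eqref{eq:one-side} and~\eqref{eq:load}, there are at most~$2t+1-s\le m-s$ such vertices. Hence, for~$0\le s\le2t$,
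  \begin{equation}\label{eq:later}
    \text{at least~$s$ vertices~$v\in Q$ have~$\delta(v)<s$.}
  \end{equation}

  We now color~$G-(U\cup W)$ with~$\omega$ colors. We first color the interval graph induced by~$F\setminus(U\cup W)$, and then the vertices of~$Q$ greedily, in order of nonincreasing~$\delta$. Consider the turn of a vertex~$v$ with~$\delta(v)=s$. It has~$2t-s$ neighbors in~$U\cup W$, and by~\eqref{eq:later}, at least~$s$ of its neighbors in~$Q$ are still uncolored. By~\eqref{eq:degree}, the number of its colored neighbors in~$G-(U\cup W)$ is at most
  \[
    (k+t-1)-(2t-s)-s=\omega-1.
  \]
  So a color is available for~$v$. Thus~$\chi\le t+\omega=k$, a contradiction.
\end{proof}

Finally, we extend both results to subgraphs of a cactus. The reduction is known~\cite{chaplick}, and we include it because it is short.

\begin{proof}[Proof of Corollary~\ref{cor:cactus}]
  A smallest counterexample~$G$ to either conjecture in this class is critical, so none of its separators is a clique. Represent~$G$ in a cactus~$C$ with as few vertices as possible, and suppose that~$C$ has a cut vertex~$x$. The subgraphs that contain~$x$ form a possibly empty clique of~$G$. This clique is not a separator, so all the other subgraphs lie in one component~$D$ of~$C-x$. Restricting every subgraph to~$V(D)\cup\{x\}$ keeps it nonempty and connected, and it does not change which pairs intersect. This contradicts the choice of~$C$. Hence~$C$ is a vertex, an edge, or a cycle. Then~$G$ is a circular-arc graph, contrary to Theorem~\ref{thm:hadwiger} or~\ref{thm:reed}.
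\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{belkale}
N.~Belkale and L.~S. Chandran.
Hadwiger's conjecture for proper circular arc graphs.
\emph{European J. Combin.}, 30:946--956, 2009.

\bibitem{cao-ii}
Y.~Cao and T.~Krawczyk.
Characterization of circular-arc graphs: II. McConnell flipping.
arXiv:2408.10892, 2024.

\bibitem{cao-iii}
Y.~Cao and T.~Krawczyk.
Characterization of circular-arc graphs: III. Chordal graphs.
arXiv:2409.02733, 2024.

\bibitem{catlin}
P.~A. Catlin.
Haj\'os' graph-coloring conjecture: variations and counterexamples.
\emph{J. Combin. Theory Ser.~B}, 26:268--274, 1979.

\bibitem{chaplick}
S.~Chaplick, M.~T\"opfer, J.~Voborn\'ik, and P.~Zeman.
On $H$-topological intersection graphs.
\emph{Algorithmica}, 83:3281--3318, 2021.

\bibitem{chudnovsky-fradkin}
M.~Chudnovsky and A.~Ovetsky Fradkin.
Hadwiger's conjecture for quasi-line graphs.
\emph{J. Graph Theory}, 59:17--33, 2008.

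\bibitem{dirac}
G.~A. Dirac.
Trennende Knotenpunktmengen und Reduzibilit\"at abstrakter Graphen mit Anwendung auf das Vierfarbenproblem.
\emph{J. Reine Angew. Math.}, 204:116--131, 1960.

\bibitem{gallai}
T.~Gallai.
Kritische Graphen II.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:373--395, 1963.

\bibitem{garey}
M.~R. Garey, D.~S. Johnson, G.~L. Miller, and C.~H. Papadimitriou.
The complexity of coloring circular arcs and chords.
\emph{SIAM J. Algebraic Discrete Methods}, 1:216--227, 1980.

\bibitem{hadwiger}
H.~Hadwiger.
\"Uber eine Klassifikation der Streckenkomplexe.
\emph{Vierteljschr. Naturforsch. Ges. Z\"urich}, 88:133--142, 1943.

\bibitem{karapetyan}
I.~A. Karapetyan.
On coloring of arc graphs (in Russian).
\emph{Dokl. Akad. Nauk Armyan. SSR}, 70:306--311, 1980.

\bibitem{king}
A.~D. King.
Hitting all maximum cliques with a stable set using lopsided independent transversals.
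\emph{J. Graph Theory}, 67:300--305, 2011.

\bibitem{king-reed-08}
A.~D. King and B.~A. Reed.
Bounding $\chi$ in terms of $\omega$ and $\Delta$ for quasi-line graphs.
\emph{J. Graph Theory}, 59:215--228, 2008.

\bibitem{king-reed-15}
A.~D. King and B.~A. Reed.
Claw-free graphs, skeletal graphs, and a stronger conjecture on $\omega$, $\Delta$, and $\chi$.
\emph{J. Graph Theory}, 78:157--194, 2015.

\bibitem{kriesell-mohr}
M.~Kriesell and S.~Mohr.
Kempe chains and rooted minors.
arXiv:1911.09998, 2019.

\bibitem{lovasz}
L.~Lov\'asz.
Matroid matching and some applications.
\emph{J. Combin. Theory Ser.~B}, 28:208--236, 1980.

\bibitem{mader-68}
W.~Mader.
\"Uber trennende Eckenmengen in homomorphiekritischen Graphen.
\emph{Math. Ann.}, 175:243--252, 1968.

\bibitem{mader-78}
W.~Mader.
\"Uber die Maximalzahl kreuzungsfreier $H$-Wege.
\emph{Arch. Math. (Basel)}, 31:387--402, 1978.

\bibitem{mcconnell}
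R.~M. McConnell.
Linear-time recognition of circular-arc graphs.
\emph{Algorithmica}, 37:93--147, 2003.

\bibitem{narayanaswamy}
N.~S. Narayanaswamy, N.~Belkale, L.~S. Chandran, and N.~Sivadasan.
A note on the Hadwiger number of circular arc graphs.
\emph{Inform. Process. Lett.}, 104:10--13, 2007.

\bibitem{norin-steiner}
S.~Norin and R.~Steiner.
A proof of the linear Hadwiger conjecture.
arXiv:2610.05291, 2026.

\bibitem{openai}
OpenAI.
A counterexample to Hadwiger's conjecture.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{rabern}
L.~Rabern.
A note on Reed's conjecture.
\emph{SIAM J. Discrete Math.}, 22:820--827, 2008.

\bibitem{reed}
B.~Reed.
$\omega$, $\Delta$, and $\chi$.
\emph{J. Graph Theory}, 27:177--212, 1998.

\bibitem{reed-seymour}
B.~Reed and P.~Seymour.
Hadwiger's conjecture for line graphs.
\emph{European J. Combin.}, 25:873--876, 2004.

\bibitem{rst}
N.~Robertson, P.~Seymour, and R.~Thomas.
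Hadwiger's conjecture for $K_6$-free graphs.
\emph{Combinatorica}, 13:279--361, 1993.

\bibitem{schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{stehlik}
M.~Stehl\'ik.
Critical graphs with connected complements.
\emph{J. Combin. Theory Ser.~B}, 89:189--194, 2003.

\bibitem{tucker}
A.~Tucker.
Coloring a family of circular arcs.
\emph{SIAM J. Appl. Math.}, 29:493--502, 1975.

\end{thebibliography}

\end{document}
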